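\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\gd{\mathfrak{D}}
\newcommand\cs{\mathcal{S}}
\newcommand\cc{\mathcal{C}}
\newcommand\cl{\mathcal{L}}
\newcommand\crr{\mathcal{R}}
\newcommand\cf{\mathcal{F}}
\newcommand\z{\mathbb{Z}}
\newcommand\afo{\mathbb{A}^1}
\newcommand\po{\mathbb{P}^1}
\newcommand\gm{\mathbb{G}_m}
\newcommand\upi{\underline{\pi}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\map{map}
\DeclareMathOperator\Pro{Pro}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\imm{Im}

\begin{document}

\title{The Gersten weight structure via local cells; short proofs of the splitting of Cousin complexes and of the functoriality of coniveau spectral sequences}
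\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem on the Gersten weight structure for motivic $S^1$-pro-spectra over a perfect field. We also derive its applications: split Cousin complexes, retracts of the cohomology of function fields, and functorial coniveau spectral sequences.

To a point $x$ of codimension $c$ of a smooth variety we attach a {\it cell}, the local cohomology pro-spectrum at $x$ shifted by $-c$. Cells have weights $\le 0$ because Nisnevich cohomology vanishes above the Krull dimension. They have weights $\ge 0$ by a descending induction on $c$. Everything else is deduced directly from these two estimates; no result from the theory of weight structures is quoted.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{B} Bondarko embedded the compact motivic $S^1$-spectra over a perfect field $k$ into a category $\gd$ of pro-spectra, and constructed on $\gd$ a weight structure whose heart is made of function fields. He deduced that the Cousin complex of a smooth semi-local scheme over an infinite $k$, known to be exact by \cite{BO} and \cite{CHK}, is split. He also deduced that coniveau spectral sequences are motivically functorial from $E_2$ on, and that they agree with the spectral sequences of the homotopy $t$-structure. Motives over countable fields had been treated earlier in \cite{Bger}.

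We reprove these results under the same hypotheses. The main theorems of \cite{B} are Theorems 3.3.2 and 3.4.1; together with Corollary 3.4.3 of ibid.\ they are our Theorems \ref{tw} and \ref{ts}. Their applications (Propositions 4.2.1 and 4.3.1 and Corollary 4.4.2 of ibid.) are covered by Remark \ref{rcoh} and \S\ref{sss}.

The proof in \cite{B} is the only earlier one that we know in this generality. It first produces the weight structure by an abstract existence theorem \cite{Pau}. The heart and the relation to the $t$-structure are then obtained from the general theory of \cite[\S5.4]{Bpure}. The applications need, in addition, the functoriality of weight complexes and weight spectral sequences (\cite{Bws}, \cite{Bpure}) and the theory of nice dualities and virtual $t$-truncations (\cite[\S2]{Bger}).

We use none of these theories. Before any weight structure is available, we prove two estimates for the cells
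$$P_x=\Sigma^\infty\bigl(X_x/(X_x\setminus\{x\})\bigr)[-\operatorname{codim}x],\qquad X_x=\spe\mathcal{O}_{X,x}.$$
After that, weight decompositions, the heart, and the splitting of the Cousin complex take one paragraph each. Both halves of the weight structure turn out to be generated by cells, so its orthogonality to the $t$-structure and its compatibility with twists can be checked on generators. In particular, the exactness of Morel's contraction functor is no longer needed. The motivic results that we quote are listed in Proposition \ref{pin}; they are classical, and \cite{B} rests on them too. We define $\gd$ as an $\infty$-category, which shortens the set-up but does not change the category.

Several ideas below are borrowed. The use of the coniveau filtration as a weight filtration is Bondarko's, and so is the plan of starting from the heart, which he carried out for countable $k$ in \cite{Bger}. Our induction on codimension is a version with supports of the induction in the proof of \cite[Theorem 3.3.2(3)]{B}. Weight decompositions are built as in Bondarko--Sosnilo \cite[\S2]{BS}, and the heart is found by the approximation argument usual in silting theory. A similar silting object made of local cohomology exists for commutative rings \cite{HNS}. Semi-local schemes are treated by Gabber's argument \cite{CHK}. Lastly, \S\ref{sfun} is cellular approximation, and \S\ref{scomp} is a direct proof of a case of Deligne's d\'ecalage (\cite{Del}; see \cite{Lev} and \cite{Ant} for spectra).

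The text has three sections. In \S\ref{spre} we fix notation and state the results that we quote. In \S\ref{sw} we study cells, construct the weight structure, and prove the splitting theorems. In \S\ref{sss} we treat spectral sequences and comment on other motivic categories.

\section{Preliminaries: pro-spectra and the homotopy $t$-structure}\label{spre}

In \S\ref{snot} we define $\gd$ and weight structures. In \S\ref{srem} we collect the facts from motivic homotopy theory that will be used.

\subsection{Notation; the category of pro-spectra}\label{snot}

The field $k$ is perfect, and $X,Y$ denote smooth $k$-varieties. We write $\cs=SH^{S^1}(k)$ for the stable $\infty$-category of $\afo$-invariant Nisnevich sheaves of spectra. The objects $h(X)=\Sigma^\infty X_+$ are compact generators of $\cs$, and $h$ sends distinguished Nisnevich squares to cartesian ones. The subcategory of compact objects is denoted by $\cc$.

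We write $\map$ for mapping spectra, $\Hom$ for $\pi_0\map$, and $M\perp N$ if $\Hom(M,N)=0$. The cofibre of $N\to M$ is $M/N$. The twist $\{j\}$, $j\ge0$, is the smash product with $(\gm,1)^{\wedge j}$. Thus $h(X\times\gm)\cong h(X)\oplus h(X)\{1\}$, and the Thom spectrum of the trivial bundle of rank $j$ on $X$ is $h(X)\{j\}[j]$.

Put $\gd=\Pro(\cc)$. We use the following formal properties (dual to \cite[\S5.3.5]{HTT} and \cite[Proposition 1.1.3.6]{HA}).

\begin{itemize}
\item $\gd$ is stable, has all limits, and contains $\cc$ as a full stable subcategory. Every object or morphism of $\gd$ is a cofiltered limit of objects or morphisms of $\cc$. Hence $M\perp\cc$ implies $M=0$, and a full stable subcategory that is closed under products and contains all $h(X)$ is the whole of $\gd$. Twists extend to limit-preserving endofunctors of $\gd$.

\item A contravariant functor from $\cc$ to a category with filtered colimits has a unique extension to $\gd$ that turns cofiltered limits into colimits. For $C\in\cc$ the extension of $\map(-,C)$ is $\map_{\gd}(-,C)$.
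\end{itemize}

In particular, a cohomological functor from $\cc$ to an AB5 abelian category extends to a cohomological functor on $\gd$ that turns products into sums. We call such functors {\it extended}. For $E\in\cs$ we write $M\mapsto E(M)$ for the extension of $\map(-,E)$. The spectrum $E(M)$ is exact in both variables, turns products in $M$ into sums, and commutes with colimits in $E$.

\begin{rema}
The category $\gd$ of \cite{B} is cogenerated by $\cc$ inside the homotopy category of the strict model category of pro-spectra. By the main theorem of \cite{BHH} that model category presents $\Pro(\cs)$. So the category of \cite{B} is the homotopy category of ours.
\end{rema}

\begin{defi}
1. A {\it weight structure} on $\gd$ is a pair of classes $\gd_{w\le0}$, $\gd_{w\ge0}$ closed under retracts, with the following properties. Put $\gd_{w\le p}=\gd_{w\le0}[p]$ and $\gd_{w\ge p}=\gd_{w\ge0}[p]$. Then $\gd_{w\le0}\subset\gd_{w\le1}$, $\gd_{w\ge1}\subset\gd_{w\ge0}$, $\gd_{w\le0}\perp\gd_{w\ge1}$, and every $M$ fits into a triangle $L\to M\to R$ with $L\in\gd_{w\le0}$ and $R\in\gd_{w\ge1}$.

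The {\it heart} is $\gd_{w\le0}\cap\gd_{w\ge0}$. An object is {\it bounded} if it lies in $\gd_{w\ge -p}\cap\gd_{w\le p}$ for some $p$.

2. A {\it weight tower} for $M$ is a sequence $\dots\to M_p\to M_{p+1}\to\dots$ of objects over $M$ with $M_p\in\gd_{w\le p}$ and $M/M_p\in\gd_{w\ge p+1}$ for all $p\in\z$.

3. A class of objects is {\it saturated} if it is closed under products, extensions, and retracts. We write $\langle A\rangle$ for the smallest saturated class containing $A$.
\end{defi}

\subsection{Connectivity, descent, purity, and Gabber's lemma: reminder}\label{srem}

We index $t$-structures homologically and write $\upi_nE$ for the Nisnevich homotopy sheaves of $E$.

\begin{pr}\label{pin}
1. (Morel \cite[\S4.3]{M04}, \cite{M05}; see also \cite{HK} for finite $k$.) There is a $t$-structure on $\cs$ for which $E\in\cs_{\ge0}$ means $\upi_nE=0$ for $n<0$, and $E\in\cs_{\le0}$ means $\pi_nE(h(X))=0$ for all $n>0$ and all $X$. We have $h(X)\in\cs_{\ge0}$. The heart $\cs^\heartsuit$ is the category of strictly $\afo$-invariant sheaves, the homotopy objects of $E$ are the $\upi_nE$, and $\pi_{-n}\cf(h(X))=H^n_{Nis}(X,\cf)$ for $\cf\in\cs^\heartsuit$.

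2. (\cite[\S1.2]{KS}, \cite[\S3.1]{MV}.) Nisnevich cohomology of noetherian schemes vanishes above the Krull dimension, and turns cofiltered limits with affine transition maps into colimits. For $E\in\cs$ there is a convergent spectral sequence $H^p_{Nis}(X,\upi_qE)\Rightarrow\pi_{q-p}E(h(X))$, natural in $X$.

3. (Purity \cite[\S3, Theorem 2.23]{MV}.) For a smooth closed $Z\subset X$ we have $h(X)/h(X\setminus Z)\cong\Th(N_{Z/X})$, naturally with respect to open subsets of $X$.

4. (Gabber \cite[Theorem 3.1.1]{CHK}.) Let $k$ be infinite, $X$ connected and affine, and $Z\subsetneq X$ closed and non-empty. Every finite set of points of $X$ has an open neighbourhood $U$ with an \'etale map $\varphi:U\to\afo_V$, $V$ smooth, such that $\varphi$ maps $Z\cap U$ isomorphically onto a closed subscheme $Z'$ finite over $V$, and $\varphi^{-1}(Z')=Z\cap U$.
\end{pr}

\begin{lem}\label{lgen}
Every $E\in\cs_{\ge0}$ is a filtered colimit of finite extensions of objects $h(X)[n]$, $n\ge0$.
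\end{lem}
\begin{proof}
The sectionwise connective cover of $E$ is a presheaf with the same homotopy sheaves as $E$, so its motivic localization is $E$. Presheaves of connective spectra are generated under colimits by the representable ones. Hence $E$ lies in the closure of the $h(X)$ under colimits. Since the $h(X)$ are compact, $E$ is a filtered colimit of objects of their closure under finite colimits.
\end{proof}

\section{Cells and the Gersten weight structure}\label{sw}

In \S\ref{scell} we cut pro-spectra of pro-schemes into cells and prove the two estimates. In \S\ref{smain} we deduce the weight structure, and in \S\ref{ssplit} the splitting theorems.

\subsection{On pro-schemes and their cells}\label{scell}

Call a subset $A\subset X$ {\it pro-open} if it is stable under generization; equivalently, $A$ is the intersection of its open neighbourhoods $U$. Put $h(A)=\varprojlim_U h(U)\in\gd$, and $h(A/B)=h(A)/h(B)$ for a pro-open $B\subset A$. The points of $A$ of codimension at most $p$ in $X$ form a pro-open subset $A^{\le p}$.

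A {\it connected pro-scheme} is a non-empty pro-open subset of a connected $X$, regarded as the system of its neighbourhoods. A {\it pro-scheme} $S$ is a formal disjoint union of any set of these, and $h(S)$ is the product over the components. Examples are the spectra of function fields $K/k$, for which we write $h(K)$, and the semi-localizations of smooth affine varieties at finitely many points. Disjoint unions of the latter are called {\it semi-local}. For $\cf\in\cs^\heartsuit$ we put $H^n_{Nis}(S,\cf)=\pi_{-n}\cf(h(S))$.

\begin{defi}
1. The {\it cell} of a point $x\in X$ of codimension $c$ is $P_x=h(X_x/(X_x\setminus\{x\}))[-c]$.

2. We set
$$\crr=\langle h(X)[n]:\ X\text{ smooth},\ n\ge0\rangle,\qquad \cl=\{M:\ M\perp h(X)[n]\text{ for all }X\text{ and }n>0\}.$$
\end{defi}

For a fixed $M$ the class $\{N: M\perp N\}$ is saturated. Hence
\begin{equation}\label{eort}
\cl\perp\crr[1].
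\end{equation}
Since $h(X)\in\cc$, the class $\cl$ is closed under cofiltered limits; it is therefore saturated too. Clearly $\cl[-1]\subset\cl$ and $\crr[1]\subset\crr$.

\begin{lem}\label{lcell}
Let $A$, $B$, $A_i$ be pro-open in $X$.

1. $h(\bigcap A_i)\cong\varprojlim h(A_i)$ if the family $(A_i)$ is cofiltered.

2. $h(A/(A\cap B))\cong h((A\cup B)/B)$.

3. $h(A/(A\setminus\bigcup Z_\alpha))\cong\prod h(A/(A\setminus Z_\alpha))$ for pairwise disjoint closed subsets $Z_\alpha$ of $A$.

4. Let $B\subset A$ and $A_p=B\cup A^{\le p}$. Then $h(A_p/A_{p-1})\cong\prod P_x[p]$, where $x$ runs over the points of $A\setminus B$ of codimension $p$. Thus $h(A/B)$ is a finite extension of these products, for $0\le p\le\dim X$.

5. If $H^n_{Nis}(A,\cf)=0$ for all $n>d$ and $\cf\in\cs^\heartsuit$, then $h(A)\in\cl[d]$.
\end{lem}
\begin{proof}
1. Let $U\supset\bigcap A_i$ be open. Some $A_i$ misses the finitely many generic points of $X\setminus U$, and then $A_i\subset U$. So the set of neighbourhoods of $\bigcap A_i$ is the directed union of those of the $A_i$.

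2. For open sets this is the Mayer--Vietoris property. Pass to the limit over neighbourhoods of $A$ and $B$, using assertion 1.

3. For two subsets, assertion 2 says that $h(A\setminus(Z_1\cup Z_2))$ is the fibre product of the $h(A\setminus Z_i)$ over $h(A)$, which gives the claim. Finite families follow by induction. In general, take the limit over finite subfamilies and use assertion 1.

4. These points $x$ make up $A_p\setminus A_{p-1}$. Each is closed in $A_p$, since its proper specializations have codimension $>p$ and lie outside $B$. By assertion 2 we have $h(A_p/(A_p\setminus\{x\}))\cong P_x[p]$. Now apply assertion 3.

5. Take the colimit over the neighbourhoods of $A$ of the spectral sequences of Proposition \ref{pin}(2), for $E=h(Y)$. Its terms vanish unless $q\ge0$ and $p\le d$. Hence $\Hom(h(A),h(Y)[n])=0$ for $n>d$.
\end{proof}

The next statement is the core of the paper.

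\begin{pr}\label{pkey}
Every cell belongs to $\cl\cap\crr$.
\end{pr}
\begin{proof}
Let $x\in X$ have codimension $c$ and closure $Z$.

The schemes $X_x$ and $X_x\setminus\{x\}$ have Krull dimensions at most $c$ and $c-1$. They are the limits of $U$ and of $U\setminus Z$ over the affine neighbourhoods $U$ of $x$, with affine transition maps. By Proposition \ref{pin}(2) and Lemma \ref{lcell}(5), both $h(X_x)$ and $h(X_x\setminus\{x\})[1]$ lie in $\cl[c]$. So does their extension $P_x[c]$.

Next we note that $h(X/(X\setminus W))\in\crr[c]$ for every closed $W\subset X$ of codimension $\ge c$. Indeed, let $W$ be non-empty and reduced. As $k$ is perfect, there is a closed $W'\subsetneq W$ such that $Y=W\setminus W'$ is smooth, with trivial normal bundle of some rank $r\ge c$. Purity gives a triangle
$$h(Y)\{r\}[r]\to h(X/(X\setminus W))\to h(X/(X\setminus W')).$$
Since $h(Y)\{r\}$ is a retract of $h(Y\times\gm^r)$, noetherian induction on $W$ applies.

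Now we prove $P_x\in\crr$ by descending induction on $c$, with $X$ fixed. Put $B=X\setminus Z$ and $A=B\cup X_x=B\cup\{x\}$. By Lemma \ref{lcell}(2) we have $h(A/B)\cong P_x[c]$, so there is a triangle
$$h(X/A)[-1]\to P_x[c]\to h(X/B).$$
We have just seen that the right term lies in $\crr[c]$. All points of $X\setminus A$ have codimension $>c$. So the inductive hypothesis and Lemma \ref{lcell}(4) give $h(X/A)\in\crr[c+1]$, and the left term lies in $\crr[c]$ as well. Hence $P_x\in\crr$.
\end{proof}

\begin{rema}\label{rpur}
1. Let $Z$ be a closed sub-pro-scheme of a connected $S$, that is, $Z=S\cap Z_0$ for a smooth closed subvariety $Z_0$ of a neighbourhood of $S$. The limit of the purity isomorphisms over the neighbourhoods of $S$ reads $h(S/(S\setminus Z))\cong\Th(N_{Z/S})$, where the right side is defined as the limit of the Thom spectra. It is $h(Z)\{j\}[j]$ if the normal bundle is trivial of rank $j$. For disjoint unions one takes products, by Lemma \ref{lcell}(3).

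2. In particular, $P_x\cong h(k(x))\{c\}$. Conversely, $h(k(Y))\{c\}$ is the cell of the generic point of $Y\times\{0\}\subset Y\times\mathbb{A}^c$. So the cells are exactly the objects $h(K)\{c\}$, for function fields $K$ and $c\ge0$.
\end{rema}

\subsection{The weight structure: existence and main properties}\label{smain}

\begin{theo}\label{tw}
1. The classes $\gd_{w\le0}=\cl$ and $\gd_{w\ge0}=\crr$ form a weight structure, and
$$\cl=\langle P_x[n]:n\le0\rangle,\qquad\crr=\langle P_x[n]:n\ge0\rangle.$$

2. Its heart consists of the retracts of products of objects $h(K)\{j\}$, for function fields $K/k$ and $j\ge0$.

3. The twists preserve $\gd_{w\le0}$ and $\gd_{w\ge0}$.

4. Let $S$ be a pro-scheme. If $S'\subset S$ is pro-open with complement of codimension $\ge i$, then $h(S/S')\in\gd_{w\ge i}$. In particular, $h(S)\in\gd_{w\ge0}$. The objects $h(S^{\le p})\{j\}$ form a weight tower for $h(S)\{j\}$.

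5. Every object of $\cc$ is bounded, and $\bigcap_p\gd_{w\le p}=\{0\}$.

6. We have
\begin{align}
\pi_mE(M)&=0\quad\text{if }M\in\gd_{w\le p},\ E\in\cs_{\ge n},\ m<n-p;\label{eo1}\\
\pi_mE(M)&=0\quad\text{if }M\in\gd_{w\ge p},\ E\in\cs_{\le n},\ m>n-p.\label{eo2}
\end{align}
Moreover, $M\in\gd_{w\le0}$ if and only if $\pi_0E(M)=0$ for all $E\in\cs_{\ge1}$.

7. $\cc\cap\gd_{w\ge0}=\cc\cap\cs_{\ge0}$. This class consists of the retracts of finite extensions of objects $h(X)[n]$, $n\ge0$.\footnote{The shifts are omitted in the wording of \cite[Theorem 3.3.2(8)]{B}, but they are needed: $H^1_{Nis}(-,\z)$ vanishes on every $h(X)$ and does not vanish on $h(\spe k)[1]$.}
\end{theo}

A weight structure is determined by $\gd_{w\le0}$, and $\cl$ is the class by which the Gersten weight structure is defined in \cite{B}. So the two weight structures coincide.

\begin{proof}
1. By Lemma \ref{lcell}(4), each $h(X)$ is a finite extension of products of non-negative shifts of cells. Together with Proposition \ref{pkey} this gives the formula for $\crr$. The same proposition shows that $\cl_0=\langle P_x[n]:n\le0\rangle$ lies in $\cl$.

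For classes $A,B$ let $A*B$ be the class of middle terms of triangles $a\to M\to b$ with $a\in A$, $b\in B$. This operation is associative by the octahedral axiom. The class $\mathcal{W}=\cl_0*\crr[1]$ contains all shifts of cells and is closed under products. By (\ref{eort}), the triangles defining $\crr[1]*\cl_0$ split, so $\crr[1]*\cl_0\subset\mathcal{W}$. Hence
$$\mathcal{W}*\mathcal{W}\subset\cl_0*\cl_0*\crr[1]*\crr[1]=\mathcal{W}.$$
The closure of all shifts of cells under products and extensions is a stable subcategory containing every $h(X)$, so it is $\gd$. Thus every object lies in $\mathcal{W}$, which is the only axiom that remained to be checked. If $M\in\cl$, then the second arrow of its decomposition $L\to M\to R$ vanishes, so $M$ is a retract of $L\in\cl_0$. Hence $\cl=\cl_0$.

2. Retracts of products of cells lie in the heart. Conversely, let $M$ lie in the heart. Choose a set of representatives $P$ for the cells. Let $f:M\to Q=\prod_{M\to P}P$ be the tautological map to the product over all morphisms from $M$ to these, and let $N$ be its fibre. Then $N\in\cl$, so $N\perp P[n]$ for $n>0$. In the exact sequence
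$$\Hom(Q,P)\to\Hom(M,P)\to\Hom(N,P)\to\Hom(Q[-1],P)=0$$
the first map is onto, so $N\perp P$ too. By assertion 1 we get $N\perp\crr$. Thus $N\to M$ is zero, and $M$ is a retract of $Q$. It remains to recall Remark \ref{rpur}(2).

3. Twists are exact, preserve products, and send cells to cells by Remark \ref{rpur}(2). Apply assertion 1.

4. By Lemma \ref{lcell}(4), applied to each component, we have $h(S/S')\in\crr[i]$ and $h(S^{\le p})\in\cl[p]$. Take $S'=\emptyset$ and $S'=S^{\le p}$, and use assertion 3.

5. Bounded objects are closed under shifts, extensions, and retracts, and they include the $h(X)$ by assertion 4. An object of $\bigcap_p\cl[p]$ is orthogonal to all $h(X)[n]$, hence to $\cc$, so it is zero.

6. For $E=h(X)[i]$ with $i\ge n$, the statement (\ref{eo1}) is the definition of $\cl$. The general case follows from Lemma \ref{lgen}. For $M=h(X)[i]$ with $i\ge p$, the statement (\ref{eo2}) is the definition of $\cs_{\le n}$. The general case follows because the class of $M$ with $\pi_mE(M)=0$ is saturated. In the last claim, necessity is (\ref{eo1}); for sufficiency take $E=h(X)[n]$, $n>0$.

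7. An object of $\cc\cap\gd_{w\ge0}$ is orthogonal to $\cs_{\le-1}$ by (\ref{eo2}), so it lies in $\cs_{\ge0}$. A compact object of $\cs_{\ge0}$ is a retract of a finite extension of the stated kind by Lemma \ref{lgen}. Such retracts lie in $\cc\cap\crr$.
\end{proof}

\subsection{$\afo$-cohomological dimension, retracts, and split Cousin complexes}\label{ssplit}

Following \cite{B}, we say that a pro-scheme $S$ has {\it $\afo$-cohomological dimension at most $d$} if $h(S)\in\gd_{w\le d}$, and is an {\it $\afo$-point} if this holds for $d=0$. Since $h(K)$ is a cell, spectra of function fields are $\afo$-points.

For $p\ge0$ put $Q_p=h(S/S^{\le p-1})[-p]$ and $C_p=h(S^{\le p}/S^{\le p-1})[-p]$. Thus $Q_0=h(S)$, and $C_p$ is the product of the cells of $S$ of codimension $p$. There are triangles
\begin{equation}\label{eq}
Q_{p+1}\to C_p\to Q_p\to Q_{p+1}[1].
\end{equation}
The composites $C_{p+1}\to Q_{p+1}\to C_p$ make $C_\bullet$ a complex in the homotopy category. For a cohomological functor $H$ on $\gd$ with values in any abelian category, $H(C_\bullet)$ is the {\it Cousin complex} of $S$.

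\begin{theo}\label{ts}
I. For a pro-scheme $S$ and $d\ge0$ these conditions are equivalent.

a) $h(S)\in\gd_{w\le d}$, that is, $h(S)\perp h(X)[n]$ for all $X$ and $n>d$.

b) $H^n_{Nis}(S,\cf)=0$ for all $n>d$ and all strictly $\afo$-invariant $\cf$.

c) For every pro-open $S'\subset S$ with complement of codimension $>d$ the map $h(S')\to h(S)$ has a section, so that $h(S')\cong h(S)\oplus h(S/S')[-1]$.

d) $H(C_\bullet)$ is exact in degrees $>d$ for every cohomological $H$.

e) The same holds for $H=\Hom(-,h(X)[q])$, for all $X$ and $q\in\z$.

These conditions pass to cofiltered limits of pro-schemes.

II. Let $S$ be an $\afo$-point.

1. All $Q_p$ lie in the heart, and $C_\bullet$ is isomorphic to the complex
$$\dots\to Q_2\oplus Q_3\to Q_1\oplus Q_2\to h(S)\oplus Q_1$$
whose differentials are the identities of the common summands.

2. For a nowhere dense closed sub-pro-scheme $Z\subset S$ we have $h(S\setminus Z)\cong h(S)\oplus\Th(N_{Z/S})[-1]$. The last summand is $h(Z)\{j\}[j-1]$ if $N_{Z/S}$ is trivial of rank $j$.

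III. The heart consists of the retracts of products of the untwisted objects $h(K)$.

IV. Let $k$ be infinite.

1. Let $S$ be semi-local, and let $D_1,\dots,D_n$, $n\ge0$, be regular divisors on $S$ such that the reduced intersections of all their subfamilies are regular. Then $S\setminus\bigcup D_i$ is an $\afo$-point.

2. If $K'$ is the residue field of a geometric valuation of rank $r$ on a function field $K$, then $h(K')\{r\}$ is a retract of $h(K)$.
\end{theo}
\begin{proof}
I. Conditions a) and b) are equivalent by (\ref{eo1}) and Lemma \ref{lcell}(5), applied to each component.

Assume a). The map $h(S)\to h(S/S')$ vanishes because its target lies in $\gd_{w\ge d+1}$. This gives c). Conversely, c) for $S'=S^{\le d}$ gives a).

Assume a) again, and let $p\ge d$. The object $Q_p[p]$ is an extension of $h(S^{\le p-1})[1]$ by $h(S)$, and both lie in $\gd_{w\le p}$. It also lies in $\gd_{w\ge p}$ by Theorem \ref{tw}(4). So $Q_p$ is in the heart for all $p\ge d$, and the last arrow of (\ref{eq}) vanishes. Therefore
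\begin{equation}\label{esp}
C_p\cong Q_p\oplus Q_{p+1}\quad\text{for }p\ge d,
\end{equation}
and $C_{p+1}\to C_p$ is the projection to $Q_{p+1}$ followed by its inclusion. This gives d), and d) contains e).

Assume e). To prove a) we may take $S$ connected. The finite filtration by the $S^{\le p}$ gives a spectral sequence $E_1^{pq}=\Hom(C_p,h(X)[q])\Rightarrow\Hom(h(S),h(X)[p+q])$. Here $E_1^{pq}=0$ for $q>0$ since $C_p\in\cl$, and $E_2^{pq}=0$ for $p>d$ by e). So the abutment vanishes in degrees $>d$.

The last claim holds because $\cl$ is closed under cofiltered limits.

II. Assertion 1 is (\ref{esp}) for $d=0$. Assertion 2 is I.c) combined with Remark \ref{rpur}(1).

III. The object $h(\spe K\times\gm)\cong h(K)\oplus h(K)\{1\}$ lies in the heart, so it is a retract of $h(K(t))$ by I.c). By induction, $h(K)\{j\}$ is a retract of $h(K(t_1,\dots,t_j))$. Apply Theorem \ref{tw}(2).

IV.1. First let $n=0$. We may take $S$ connected. Let $\alpha:h(S)\to h(Y)[m]$ with $m>0$; we must show that $\alpha=0$. It vanishes at the generic point of $S$, which is an $\afo$-point. So $\alpha$ comes from a class on an affine neighbourhood $X$ of $S$ that vanishes on $X\setminus Z$ for some closed $Z\subsetneq X$. We may assume $Z\neq\emptyset$.

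Choose $U\supset S$, $V$, and $Z'$ as in Proposition \ref{pin}(4). The restriction of our class to $U$ factors through the map
$$h(U)\to h(U/(U\setminus Z))\cong h(\po_V/(\po_V\setminus Z')).$$
Here $Z'$ is closed in $\po_V$ because it is finite over $V$, and the isomorphism is Nisnevich excision. This map factors through $h(\afo_V)$, which the section $1$ identifies with $h(V)$. In $\po_V$ the section $1$ is $\afo$-homotopic to the section $\infty$, and the latter misses $Z'$. So the map is zero, and $\alpha=0$.

Now use induction on $n$, for all $S$ at once. Discard the components that $D_n$ shares with other $D_i$. The pro-scheme $S'=S\setminus\bigcup_{i<n}D_i$ is an $\afo$-point by induction. So is $Z=D_n\cap S'$, since $D_n$ is semi-local and its divisors $(D_i\cap D_n)_{red}$, $i<n$, satisfy the hypothesis. The normal bundle of $D_n$ is trivial, again by semi-locality. Thus $h(S'\setminus Z)\cong h(S')\oplus h(Z)\{1\}$ by II.2, and this lies in the heart by Theorem \ref{tw}(3).

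2. The valuation is a composite of $r$ divisorial ones, so we may take $r=1$. Its ring is then $\mathcal{O}_{X,x}$ for a point $x$ of codimension $1$ on a smooth $X$. Assertions IV.1 and II.2 give $h(K)\cong h(X_x)\oplus h(K')\{1\}$.
\end{proof}

\begin{rema}\label{rcoh}
1. These decompositions are preserved by any additive functor. So for every cohomological $H$, in particular for every extended one, the Cousin complex of an $\afo$-point $S$ is a split resolution of $H(h(S))$. Also, $H(h(S))$ is a direct summand of $H(h(S'))$ for each dense pro-open $S'\subset S$.

2. The field was required to be infinite only to show that cohomology of a semi-local scheme injects into that of its generic point. Panin \cite{Pan} proves this injectivity over any field; we have not used his result.
\end{rema}

\section{On coniveau spectral sequences}\label{sss}

In \S\ref{sfun} we prove that coniveau spectral sequences are functorial. In \S\ref{scomp} we compare them with the spectral sequences of the homotopy $t$-structure. In \S\ref{sother} we comment on other motivic categories.

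\subsection{Generalized coniveau spectral sequences and their functoriality}\label{sfun}

Every $M\in\gd$ has a weight tower. Indeed, choose the maps $M_p\to M$ separately for each $p$; then $M_p\to M$ lifts to $M_{p+1}$ because $M_p\perp M/M_{p+1}$.

Let $H$ be a cohomological functor from $\gd$ to an abelian category, and put $H^n=H\circ[-n]$. The triangles $M_p/M_{p-1}\to M/M_{p-1}\to M/M_p$ give an exact couple with
$$D_1^{pq}=H^{p+q}(M/M_{p-1}),\qquad E_1^{pq}=H^{p+q}(M_p/M_{p-1}).$$
We denote its spectral sequence by $T(H,M)$. We filter $H^n(M)$ by the kernels of the maps to $H^n(M_{p-1})$.

\begin{theo}\label{tf}
1. The spectral sequence $T(H,M)$ from $E_2$ on, and the filtration of $H^*(M)$, do not depend on the tower and are functorial in $M$. If $M$ is bounded, for instance if $M\in\cc$, then $T(H,M)$ converges to $H^*(M)$.

2. Let $H$ be extended, $S$ a pro-scheme, and $j\ge0$. The tower $h(S^{\le p})\{j\}$ gives a convergent spectral sequence
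$$E_1^{pq}=\bigoplus_{x\in S,\ \operatorname{codim}x=p}H^q(h(k(x))\{p+j\})\Longrightarrow H^{p+q}(h(S)\{j\}).$$
For a smooth variety and $j=0$ it is the classical coniveau spectral sequence.
\end{theo}
\begin{proof}
1. Let $f:M\to N$ be a morphism, and let $M_\bullet$, $N_\bullet$ be weight towers. In the category of $\z$-indexed sequences, $\map(M_\bullet,N/N_{\bullet+i})$ is the fibre of a map
$$\prod_p\map(M_p,N/N_{p+i})\to\prod_p\map(M_p,N/N_{p+i+1}).$$
By (\ref{eort}), the homotopy groups of these products vanish in degrees $\le i$ and $\le i+1$, respectively. Hence $\pi_i\map(M_\bullet,N/N_{\bullet+i})=0$.

For $i=0$ this says that $M_\bullet\to M\to N$ lifts to $N_\bullet$. So $f$ respects the filtrations and extends to a map of exact couples. For $i=1$ it says that the composite $M_\bullet\to N_\bullet\to N_{\bullet+1}$ is determined by $f$ up to homotopy. The same is then true of the induced maps $u_p:M_p/M_{p-2}\to N_{p+1}/N_{p-1}$.

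The long exact sequences of triples give
$$E_2^{pq}(M)=\imm\bigl(H^{p+q}(M_{p+1}/M_{p-1})\to H^{p+q}(M_p/M_{p-2})\bigr),$$
and $H^{p+q}(u_p)$ is the composite
$$H^{p+q}(N_{p+1}/N_{p-1})\twoheadrightarrow E_2^{pq}(N)\to E_2^{pq}(M)\hookrightarrow H^{p+q}(M_p/M_{p-2}).$$
So the map on $E_2$, and hence on all later pages, depends only on $f$. Lifts can be composed, which gives functoriality; the case $f=\operatorname{id}$ gives independence of the tower. A bounded $M$ has a tower with $M_p=0$ for $p\ll0$ and $M_p=M$ for $p\gg0$, which gives convergence.

2. The spectral sequence is the direct sum of those of the components of $S$, and their towers are finite. The $E_1$-term is given by Lemma \ref{lcell}(4) and Remark \ref{rpur}(2). For $S=X$ and $j=0$, Lemma \ref{lcell}(1) presents our tower as the limit of the towers $h(X\setminus Z_{p+1})$ over the chains of closed subsets $X=Z_0\supset Z_1\supset\dots$ with $\operatorname{codim}Z_p\ge p$. So our exact couple is the colimit of the exact couples of these chains. That is the definition of the coniveau couple in \cite[\S1]{CHK}.
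\end{proof}

\begin{rema}
An object $N\in\cc\cap\cs_{\ge r}$ has a weight tower with $N_{r-1}=0$, by Theorem \ref{tw}(7). So for any $g:M\to N$ the image of $H(g)$ lies in the $r$-th step of the filtration. Let $H$ be extended and $M=h(X)$. Then this step is the directed union of the kernels of restriction to open subsets with complement of codimension $\ge r$. Hence every noetherian subobject of $\imm H(g)$ is supported in codimension $r$.
\end{rema}

\subsection{Comparison with the homotopy $t$-structure}\label{scomp}

\begin{theo}\label{tc}
Let $E\in\cs$, $M\in\gd$, and $H=\pi_0E(-)$. From $E_2$ on, $T(H,M)$ is isomorphic to the spectral sequence of the filtered spectrum $W^n=(\tau_{\ge n}E)(M)$, naturally in $E$ and $M$. In particular, $E_2^{pq}\cong H^p_{Nis}(S,\upi_{-q}E)$ for $M=h(S)$.
\end{theo}
\begin{proof}
Fix a weight tower and put $F^p=E(M/M_{p-1})$, so that $T(H,M)$ is the spectral sequence of $F^\bullet$. For any filtered spectrum we denote the maps of its exact couple as in
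$$\pi_mF^{p+1}\xrightarrow{i}\pi_mF^p\xrightarrow{j}\pi_m(F^p/F^{p+1})\xrightarrow{\partial}\pi_{m-1}F^{p+1}.$$
We will identify the derived couple of $F^\bullet$ with the couple of $W^\bullet$.

Put $G(p,n)=(\tau_{\ge n}E)(M/M_{p-1})$. The natural maps
$$F^p\xleftarrow{\ a\ }G(p,n)\xrightarrow{\ b\ }W^n$$
have cofibres $(\tau_{\le n-1}E)(M/M_{p-1})$ and $(\tau_{\ge n}E)(M_{p-1})$. By (\ref{eo2}) and (\ref{eo1}) they act on $\pi_m$ as follows:
\begin{itemize}
\item $a$ is bijective for $m\ge n-p$ and injective for $m=n-p-1$;
\item $b$ is surjective for $m=n-p$ and bijective for $m\le n-p-1$.
\end{itemize}
From now on let $n=p+m$. The map $i:\pi_mF^p\to\pi_mF^{p-1}$ factors as
$$\pi_mF^p\cong\pi_mG(p,n)\twoheadrightarrow\pi_mW^n\cong\pi_mG(p-1,n)\hookrightarrow\pi_mF^{p-1}.$$
This gives isomorphisms $\delta=ba^{-1}:i(\pi_mF^p)\to\pi_mW^n$ of $D$-terms, which commute with $i$.

For the $E$-terms, let $\Gamma=G(p,n)/G(p+1,n+1)$. We have a commutative diagram whose rows are parts of long exact sequences:
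$$\begin{CD}
\pi_mF^p@>{j}>>\pi_m(F^p/F^{p+1})@>{\partial}>>\pi_{m-1}F^{p+1}\\
@AA{a}A@AA{a}A@AA{a}A\\
\pi_mG(p,n)@>{j}>>\pi_m\Gamma@>{\partial}>>\pi_{m-1}G(p+1,n+1)\\
@VV{b}V@VV{b}V@VV{b}V\\
\pi_mW^n@>{j}>>\pi_m(W^n/W^{n+1})@>{\partial}>>\pi_{m-1}W^{n+1}.
\end{CD}$$
For both $G(p,n)$ and $G(p+1,n+1)$ the map $a$ is bijective on $\pi_m$ and injective on $\pi_{m-1}$. Chasing the upper two rows shows that the middle $a$ is injective, and that its image is the preimage under $\partial$ of the image of the right $a$. The latter image is $i(\pi_{m-1}F^{p+2})=\ke j$, by the factorization above for $(p+2,m-1)$. So $a$ identifies $\pi_m\Gamma$ with the group of cycles $\ke(j\partial)$.

Define $\lambda=ba^{-1}:\ke(j\partial)\to\pi_m(W^n/W^{n+1})$. The diagram gives $\lambda j=j\delta i$ and $\partial\lambda=\delta\partial$. By the first identity, $\lambda$ kills the boundaries $\imm(j\partial)=j(\ke i)$. The two identities then say that $(\delta,\lambda)$ is a morphism from the derived couple of $F^\bullet$ to the couple of $W^\bullet$. Since $\delta$ is bijective, this morphism is an isomorphism by the five lemma.

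The construction is natural in $E$ and in maps of towers, hence in $M$ by Theorem \ref{tf}(1). Finally, for $m=-p-q$ we have $n=-q$, and $\pi_m(W^n/W^{n+1})=\pi_{-p}(\upi_{-q}E)(M)$.
\end{proof}

\subsection{On $T$-spectra and other motivic categories}\label{sother}

\begin{rema}
The proof of Theorem \ref{tw}(1,2) used only two facts: cells lie in $\cl\cap\crr$, and each generator $h(X)$ is a finite extension of products of their non-negative shifts. So it applies in the following situation.

Let $\phi_i:\cc\to\cc'$ be a set of exact functors whose images generate a small stable $\infty$-category $\cc'$ as a thick subcategory. Extend them to limit-preserving functors $\gd\to\Pro(\cc')$. Take the $\phi_i(h(X))$ as generators and the $\phi_i(P_x)$ as cells, and assume that $\phi_i(P_x)\perp\phi_l(h(Y))[n]$ for all $i,l,x,Y$ and $n>0$. This assumption puts the new cells in the analogue of $\cl$; the other facts are carried over by the $\phi_i$. Hence $\Pro(\cc')$ has a weight structure whose heart consists of the retracts of products of the $\phi_i(P_x)$, and each $\phi_i$ respects both of its halves.

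The assumption is the homotopy compatibility condition of \cite[Theorem 5.2.3(5)]{B}. For $\cc'=SH(k)^c$, with $\phi_i$ the $\gm$-stabilization twisted by $\{i\}$, $i\in\z$, it is Morel's connectivity theorem \cite[\S5.2]{M04}. The further results of \cite[\S5]{B}, which compare the notions of dimension attached to different categories, are not reproved here.
\end{rema}

\end{document}
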